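\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Acceleration of particles by time-dependent black holes:
a sharp law without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ba\~{n}ados-Silk-West effect requires a particle whose four-velocity has
a small scalar product $-\beta$ with the horizon generator. We find how small
$\beta$ can actually become when the black hole depends on time and has no
symmetry. Let $v$ be the advanced time, $\lambda$ the affine parameter on the
horizon, and $\Gamma=\lambda/(d\lambda/dv)$. For a horizon that settles down
to an extremal one, possibly very slowly, we prove that the least $\beta$ of
infalling particles behaves as $b_*/\Gamma(v)$. The constant $b_*$ is given
explicitly by the limiting horizon data. (For charged particles, attainment
of this bound is proved under a nondegeneracy condition.) When $b_*$ is
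finite, the squared collision energy grows in proportion to $\Gamma(v)$, and
critical trajectories exist even if there is no integral of motion. Charged
Vaidya and rotating black holes serve as examples.
\end{abstract}

\keywords{black hole horizon, particle collisions, critical trajectories}
\maketitle

\section{Introduction}

Ba\~{n}ados, Silk and West (BSW) found that two particles falling into an
extremal Kerr black hole can collide with an arbitrarily large energy
$E_{c.m.}$ in their centre of mass frame \cite{ban}. For the Kerr metric,
$E_{c.m.}^2$ is limited by the inverse surface gravity \cite{ted} and by the
time of fall \cite{gp}. The effect was soon extended to other stationary
black holes \cite{prd,jl}. Zaslavskii \cite{gen} then gave an explanation
that uses no symmetry (see also \cite{kin}): $E_{c.m.}$ diverges if, for one
of the particles, $\beta=-(ul)\rightarrow0$. Here $u^\mu$ is the
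four-velocity, $l^\mu$ is the horizon generator, and brackets denote the
scalar product. He suggested that the effect extends to dynamical and
isolated horizons. In that argument, however, $\beta\rightarrow0$ is an
assumption, and it is not shown that any trajectory obeys it.

Later work has treated charged particles near general stationary axially
symmetric horizons \cite{hb}, finite forces and nonequatorial motion
\cite{tz,oz}, distorted static black holes \cite{dist}, and the near-extremal
Kerr throat \cite{gh}. Harada and Kimura \cite{hk} suggested that the effect
should occur near Killing horizons without axial symmetry. Head-on collisions
were studied in a self-similar Vaidya metric \cite{vert}. To our knowledge,
all existing constructions of the fine-tuned (critical) particle rest on a
conserved energy. In a generic time-dependent metric there is none, and it is
not clear what should be tuned.

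The aim of this paper is to solve the problem with no Killing vector and no
field equations. We give a condition under which $\beta\rightarrow0$ is
realized by solutions of the equations of motion, and we find the best
possible rate, including its coefficient. The limitations due to the surface
gravity and to the time of fall turn out to be two limits of one function
$\Gamma(v)$.

Two tools are borrowed. Our coordinates extend to a variable surface gravity
the near-horizon, late-time scaling that Gralla and Zimmerman \cite{gz} used
for fields in the extremal Kerr metric. Trajectories are found by the
topological method of Wa\.{z}ewski \cite{waz}, in a form similar to Conley's
treatment of motion near a saddle point \cite{con}.

\section{Basic formulas}

\subsection{Metric and collision energy}

Let the horizon be a smooth null hypersurface with a compact cross-section
$\Sigma$, of any dimension and without boundary. We use Gaussian null
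coordinates (see \cite{kl}) in a collar $v\geq v_0$, $0\leq x\leq x_0$ outside
the horizon $x=0$:
\begin{equation}
ds^2=-(2\kappa x+Fx^2)dv^2+2\,dv\,dx+2xh_A\,dv\,dy^A+\gamma_{AB}\,dy^Ady^B .
\label{met}
\end{equation}
We take $v$ to be a function of an affine parameter of the generators, so
that the surface gravity is $\kappa=\kappa(v)$. The electromagnetic potential
is written in the gauge $x\Phi\,dv+A_B\,dy^B$. The coefficients
\begin{equation}
c=(F,h_A,\gamma_{AB},\Phi,A_B)
\end{equation}
are smooth functions of all coordinates. A test particle has mass $m$ and
charge $mq$ and obeys the Lorentz equation. The case $q=0$ gives geodesics.

The vectors $l=\partial_v+(\kappa x+\frac12Fx^2)\partial_x$ and
$N=-\partial_x$ are null, with $(lN)=-1$, and both are orthogonal to
$e_A=\partial_A-xh_A\partial_x$. As in \cite{gen}, we expand
\begin{equation}
u=k\,l+\beta N+s^Ae_A,\qquad 2k\beta=1+s^2 .  \label{u}
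\end{equation}
Here $k=dv/d\tau>0$, $s^A=dy^A/d\tau$, $\beta=-(ul)$, and capital indices are
contracted with $\gamma_{AB}$. For two particles,
\begin{equation}
E_{c.m.}^2=m_1^2+m_2^2+2m_1m_2\,(k_1\beta_2+k_2\beta_1-s_1\cdot s_2).
\label{en}
\end{equation}

We call a family of particles \textit{usual} if $k$ and $\beta$ are bounded
at the points of collision. By (\ref{u}), they are then also bounded away
from zero, and $s$ is bounded. The time $v$ is meant to be normalized so that
ordinary infalling matter is usual, as it is for the Eddington-Finkelstein
time of a stationary black hole. If particle 2 is usual and $\beta_1$, $s_1$
are bounded, then
\begin{equation}
E_{c.m.}^2=m_1m_2\,(1+s_1^2)\,\frac{\beta_2}{\beta_1}+O(1).  \label{en2}
\end{equation}

\subsection{The time scale $\Gamma$ and the equations of motion}

Define $\Gamma(v)>0$ and new coordinates $T$, $\xi$ by
\begin{equation}
\frac{d\Gamma}{dv}=1-\kappa\Gamma,\quad\Gamma(v_0)>0,\qquad
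dT=\frac{dv}{\Gamma},\qquad\xi=\Gamma x .  \label{G}
\end{equation}
The function $\lambda=e^T$ obeys $\lambda''=\kappa\lambda'$. It is therefore
an affine parameter on the horizon, and $\Gamma=\lambda/\lambda'$. Another
choice of $\Gamma(v_0)$ multiplies $\Gamma$ by $1+O(1/\lambda)$. For constant
$\kappa>0$ we have $\Gamma\rightarrow1/\kappa$, while for $\kappa=0$ we have
$\Gamma=v+\mathrm{const}$.

Since $2\,dv\,dx=2\,dT\,d\xi-2\xi\Gamma'dT^2$, the surface gravity drops out
of the metric exactly:
\begin{equation}
ds^2=-(2\xi+F\xi^2)dT^2+2\,dT\,d\xi+2\xi h_A\,dT\,dy^A+\gamma_{AB}\,dy^Ady^B .
\label{met2}
\end{equation}
The potential becomes $\xi\Phi\,dT+A_B\,dy^B$.

We use $T$ as the time along a trajectory. Per unit mass, the canonical
momentum conjugate to $\xi$ is $p=dT/d\tau=k/\Gamma$, and those conjugate to
$y^A$ are denoted by $p_A$. Solving $(uu)=-1$ for $-p_T$ gives the Hamiltonian
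\begin{equation}
H=w+\frac{1-2q\Phi w+Fw^2+s^2}{2p},\qquad w=\xi p,\qquad
s_A=p_A-qA_A-wh_A .  \label{H}
\end{equation}
On the horizon $w=0$, and (\ref{u}) gives
\begin{equation}
H=\Gamma\beta .  \label{Hb}
\end{equation}
This quantity equals $-(u\,\lambda\partial_\lambda)$, so it does not depend
on the normalization of $v$.

\subsection{Horizons that settle down to extremal ones}

We make two assumptions about the limit $v\rightarrow\infty$.

(H1) $\lambda\rightarrow\infty$ (the generators are complete) and
$\Gamma\rightarrow\infty$.

(H2) There are smooth limiting coefficients $c_0(y)$, with $\gamma_0$
positive definite, such that on every slab $0\leq\xi\leq\Xi$ one can write
$c=c_0+c_1+c_2$, where $c_1$, $c_2$ are continuously differentiable and
\begin{equation}
\|c_1\|+\|c_2\|\rightarrow0,\qquad
\int^\infty\left(\sup|\partial_Tc_1|+\|c_2\|\right)dT<\infty .  \label{H2}
\end{equation}
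Here $\|\cdot\|$ is the $C^1$ norm in $(\xi,y)$ on the slab at fixed $T$.

The part $c_1$ may decay arbitrarily slowly, and the part $c_2$ may oscillate
arbitrarily fast. Such a splitting is familiar from Levinson's theorem on
linear differential equations \cite{lev}. The assumptions hold in each of the
following situations.

(a) \textit{An extremal horizon in equilibrium.} Let $\kappa=0$, let $c$ be
independent of $v$ at $x=0$, and let $\partial_xc$ and
$\partial_x\partial_yc$ be bounded. Then $c_1=0$ and $\|c_2\|=O(1/v)$. This
includes all degenerate Killing horizons of the form (\ref{met}) with an
invariant potential, and it allows a time-dependent exterior.

(b) \textit{Decaying perturbations.} Let $\kappa=0$ and $\nu>0$. For
$x\leq\Xi/v$, let $c-c_0$ and its $y$ derivatives be $O(v^{-\nu})$, and let
$\partial_xc=O(v^{1-\nu})$. Then $c_1=0$ and $\|c_2\|=O(v^{-\nu})$.
Transverse derivatives may grow here. This is the scaling found, with
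$\nu=1/2$, for linear modes of the extremal Kerr metric \cite{gz}.

(c) \textit{Slow approach to extremality.} Let $c$ depend on $v$ only through
parameters $\mu(v)$ in a compact set, on which it depends smoothly. Let $\mu$
and $\kappa$ have finite total variation, with $0\leq\kappa\rightarrow0$.
Then $\lambda''\geq0$, so $\lambda\rightarrow\infty$. By (\ref{G}),
$d\Gamma^{-1}/dT=\kappa-\Gamma^{-1}$. Thus $\Gamma^{-1}$ is a convolution of
$\kappa$ with $e^{-T}$ plus a multiple of $e^{-T}$, so it tends to zero and
has finite total variation. Since $x=\xi/\Gamma$, (H2) holds with $c_2=0$.

The result will depend on the limiting data through
\begin{equation}
U(w,y)=1-2q\Phi_0w+F_0w^2,\qquad D(y)=q^2\Phi_0^2-F_0 .
\end{equation}
Let $b_*$ be the least $w>0$ at which $U$ vanishes somewhere on $\Sigma$:
\begin{equation}
\frac{1}{b_*}=\max_y\left(q\Phi_0+\sqrt{D}\right).  \label{b}
\end{equation}
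The maximum is taken over the points where the expression is real and
positive. If there are none, $b_*=\infty$. For finite $b_*$, let
$Y\subset\Sigma$ be the compact set where the maximum is attained. Then
\begin{equation}
U>0\ \text{ for }0\leq w<b_*,\qquad U(b_*,y)\geq0\ \text{ with equality
exactly on }Y .  \label{U}
\end{equation}

\subsection{Comparison with the limiting motion}

Using the limiting coefficients, define on phase space
$\bar s_A=p_A-qA_{0A}-wh_{0A}$ and
\begin{equation}
P=\frac{U+\bar s^2}{2p},\qquad H_0=w+P,\qquad
W=q\Phi_0-F_0w+h_0\cdot\bar s .  \label{P}
\end{equation}
The Hamiltonian $H_0$ is (\ref{H}) with $c=c_0$. Its equations of motion give
\begin{equation}
\frac{dw}{dT}=-P,\qquad\frac{dP}{dT}=P,\qquad\frac{dp}{dT}=W-p .  \label{lim}
\end{equation}
The motion along $\Sigma$ need not be integrable, and we shall not have to
solve it. Let $\Omega_R$ be the region $0\leq w\leq R$, $p\geq1/R$,
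$\bar s^2\leq Rp$. In it $\xi\leq R^2$, but $p$ is unbounded.

\medskip
1) \textit{For each $R$ there is a nonincreasing function
$\varepsilon(T)\rightarrow0$ such that, at large $T$, every segment of an
exact trajectory lying in $\Omega_R$ satisfies}
\begin{gather}
|H_0(T')-H_0(T)|\leq\varepsilon(T)\quad\text{for }T'\geq T,  \label{e1}\\
\left|\frac{dw}{dT}+P\right|\leq\varepsilon(T),\qquad
\left|\frac{dp}{dT}+p-W\right|\leq\varepsilon(T)\sqrt p .  \label{e2}
\end{gather}

\textit{Proof.} We work in a finite atlas on $\Sigma$. Write $H=w+G[c]$,
where $G[c]=K/2p$ and $K$ is a quadratic polynomial in $(w,p_A)$ whose
coefficients are smooth functions of $c$. In $\Omega_R$ we have $w=O(1)$,
$\xi=O(1/p)$ and $p_A=O(\sqrt p)$. Hence $K=O(p)$, and its first derivatives
with respect to $w$ and $p_A$ are $O(\sqrt p)$. In the canonical variables
$(\xi,p,y^A,p_A)$ this gives
\begin{equation}
G,\ \frac{\partial G}{\partial y^A}=O(1),\quad
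\frac{\partial G}{\partial p_A}=O(p^{-1/2}),\quad
\frac{\partial G}{\partial\xi}=O(p^{1/2}),\quad
\frac{\partial G}{\partial p}=O(p^{-1}).
\end{equation}
The difference $G[c]-G[c']$ obeys the same bounds with an extra factor
$\|c-c'\|$. Also, $\partial_\xi w=p$ and $\partial_pw=O(1/p)$. Therefore the
Poisson bracket of this difference with $w$, or with any $G[c'']$, is
$O(\|c-c'\|)$ uniformly in $\Omega_R$. Taking $c'=c_0$ and using (\ref{lim}),
we obtain (\ref{e2}).

Now put $H_1=w+G[c_0+c_1]$. Along an exact trajectory,
\begin{equation}
\frac{dH_1}{dT}=\partial_TH_1+\{H_1,H-H_1\}
=O\left(\sup|\partial_Tc_1|+\|c_2\|\right),
\end{equation}
which is integrable by (\ref{H2}). Since $H_1-H_0=O(\|c_1\|)$, (\ref{e1})
follows. $\square$

\section{Critical particles near a time-dependent horizon: general approach}

At any one point, $\beta$ can be made small simply by choosing a huge
velocity. We must therefore say which particles are available. By a
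\textit{supply} we mean a family of trajectories in the collar, with a common
$q$, each of which starts either at a fixed time $v=v_i$ or later on the outer
boundary $x=x_0$. The initial four-velocities must be bounded on each finite
interval of $v$. Let $\beta_{\min}(v)$ be the infimum of $\beta$ on the
horizon over the members that cross it at time $v$ (and $+\infty$ if there
are none).

\medskip
\textbf{Theorem.} \textit{Assume (H1) and (H2).}

\textit{(i) For every supply,
$\liminf_{v\rightarrow\infty}\Gamma\beta_{\min}\geq b_*$.}

\textit{(ii) Let $b_*<\infty$ and $D>0$ on $Y$. For every sufficiently large
$v_i$ there is a compact set of initial data at $v=v_i$, disjoint from the
horizon, such that every supply containing it satisfies}
\begin{equation}
\lim_{v\rightarrow\infty}\Gamma(v)\,\beta_{\min}(v)=b_* .  \label{main}
\end{equation}
\textit{The limit is attained by particles with bounded $s$.}

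\textit{(iii) Under the conditions of (ii), the same set contains the data of
a critical particle, which approaches the horizon and never crosses it. Along
its trajectory $s\rightarrow0$, $y$ approaches $Y$, and $\Gamma\beta$ and
$\Gamma x$ stay between positive constants. If $D$ is constant on $Y$, then
with this value of $D$}
\begin{equation}
\Gamma\beta\rightarrow\frac{1}{2\sqrt D},\qquad
\Gamma x\rightarrow\frac{b_*}{\sqrt D}.  \label{crit}
\end{equation}

For neutral particles, all conditions in (ii) and (iii) reduce to
$\min F_0<0$, since then $D=b_*^{-2}=-\min F_0$ on $Y$.

Let a member of a supply, with bounded $\beta_1$ and $s_1$, collide on the
horizon with a usual particle. By (\ref{en2}) and (i),
\begin{equation}
E_{c.m.}^2\leq m_1m_2\,(1+s_1^2)\,\beta_2\,\Gamma(v)
\left[\frac{1}{b_*}+o(1)\right],  \label{law}
\end{equation}
and by (ii) equality is reached at all late times. A collision of the
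critical particle (\ref{crit}) with a usual one occurs outside the horizon and
gives
\begin{equation}
E_{c.m.}^2=2m_1m_2\,\beta_2\sqrt D\;\Gamma(v)\,[1+o(1)].  \label{law2}
\end{equation}

We prove the theorem by following particles back in time. There are two
cases, according to the value of $\Gamma\beta$ on the horizon.

\subsection{Case 1: below the threshold}

A particle with $\Gamma\beta<b_*$ turns out to have been skimming the horizon
since early times, with a very large boost along $l$.

\medskip
2) \textit{Let $0<b<b_*$. There is a constant $C$ such that the following
holds for all sufficiently large $T_0$. If a particle crosses the horizon at
$T_1\geq T_0$ with $\Gamma\beta\leq b$, then its trajectory, continued to the
past, satisfies}
\begin{equation}
\xi\leq C,\qquad p\geq C^{-1}e^{T_1-T}\qquad\text{for }T_0\leq T\leq T_1 .
\label{skim}
\end{equation}

\textit{Proof.} Choose $b_1$ with $b<b_1<b_*$. By (\ref{U}), $U\geq U_1>0$
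for $0\leq w\leq b_1$. In the region $0\leq w\leq b_1$, $H_0\leq b_1$, eq.
(\ref{P}) gives
\begin{equation}
w<H_0,\qquad p\geq\frac{U_1}{2P}\geq\frac{U_1}{2b_1},\qquad
\bar s^2\leq2b_1p .  \label{reg}
\end{equation}
So this region lies in some $\Omega_R$, and statement 1) applies in it.

On the horizon, $H_0/H=(1+\bar s^2)/(1+s^2)$ tends to $1$ as
$T_1\rightarrow\infty$, uniformly in the momenta. Hence, for large $T_0$,
(\ref{Hb}) and (\ref{e1}) show that $H_0<b_1$ for as long as the backward
trajectory stays in the region. By (\ref{reg}), $w<b_1$ as well. The
trajectory cannot return to $w=0$, because timelike curves cross the horizon
in one direction only. Moreover, $W=O(\sqrt p)$, so
\begin{equation}
\left|\frac{dp}{dT}+p\right|\leq C_1\sqrt p ,  \label{dp}
\end{equation}
and $p$ cannot diverge in a finite time. The trajectory therefore stays in
the region on all of $[T_0,T_1]$. In particular, $\xi\leq R^2$.

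Put $X=H_0(T_1)-w$. By (\ref{e1}) and (\ref{e2}), $|X-P|\leq\varepsilon(T)$
and $|dX/dT-X|\leq2\varepsilon(T)$. Integrating back from $T_1$, we find
\begin{equation}
P(T)\leq b_1e^{T-T_1}+3\varepsilon(T).
\end{equation}
Together with (\ref{reg}), this shows that for large $T_0$ there is a fixed
$t$ such that $\sqrt p\geq2C_1$ at $T=T_1-t$, whenever $T_1-t\geq T_0$. By
(\ref{dp}), the function $(\sqrt p-C_1)e^{T/2}$ is nonincreasing. Thus
$p\geq C_1^2e^{T_1-t-T}$ for $T_0\leq T\leq T_1-t$. For $T>T_1-t$, the bound
(\ref{skim}) follows from (\ref{reg}). $\square$

\medskip
\textit{Proof of (i).} Fix $b<b_*$. Take $T_0$ so large that $v(T_0)>v_i$ and
$C/\Gamma<x_0$ for $T\geq T_0$. By (\ref{skim}), a member of the supply with
$\Gamma\beta\leq b$ at $T_1>T_0$ cannot have entered through $x=x_0$ after
$T_0$. It therefore started in the compact region $v_i\leq v\leq v(T_0)$,
where the initial four-velocities are bounded.

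In this region $\theta=v-\eta x$ has a timelike gradient for small $\eta>0$.
Hence $\dot\theta=d\theta/d\tau$ is bounded away from zero and bounds all
components of $u$ up to a constant factor. The Lorentz equation then gives
$|d\ln\dot\theta/d\theta|\leq\mathrm{const}$. So $p(T_0)$ is bounded uniformly
over these members. This contradicts (\ref{skim}) for large $T_1$. $\square$

\subsection{Case 2: at the threshold}

Now let $b_*<\infty$ and $D>0$ on $Y$. Put $p_-=\frac12\min_Y\sqrt D$ and
$p_+=2\max_Y\sqrt D$. For $0<\delta<b_*/4$, consider the compact set
\begin{equation}
\mathcal B:\qquad|H_0-b_*|\leq\delta,\qquad|w-b_*|\leq2\delta,\qquad
p_-\leq p\leq p_+ .
\end{equation}
On it, $\xi=w/p$ lies between positive constants, and
$U+\bar s^2=2pP=O(\delta)$. By (\ref{U}), as $\delta\rightarrow0$ the set
shrinks to $w=b_*$, $\bar s=0$, $y\in Y$. On $Y$, eq. (\ref{b}) gives
$F_0b_*=q\Phi_0-\sqrt D$, so at these limit points $W=\sqrt D$. We can
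therefore fix $\delta$ so small that $\frac32p_-\leq W\leq\frac34p_+$ on
$\mathcal B$.

Choose $R$ with $\mathcal B\subset\Omega_R$, and take any large $T_0$ with
$\varepsilon(T_0)<\delta/2$ and $\varepsilon(T_0)\sqrt{p_+}<p_-/2$. Since
$-P=w-H_0$, the estimates (\ref{e2}) show that in $\mathcal B$, for
$T\geq T_0$,
\begin{equation}
\pm\frac{dw}{dT}>0\ \text{ at }w=b_*\pm2\delta,\qquad
\pm\frac{dp}{dT}<0\ \text{ at }p=p_\pm .  \label{face}
\end{equation}
The set of initial data in the theorem is $\mathcal B$ at $v_i=v(T_0)$. The
next statement replaces the tuning of a conserved energy.

\medskip
3) \textit{Let a continuous arc of phase space points, labelled by
$a\in[0,1]$, be given at times $T(a)>T_0$ that depend continuously on $a$.
Suppose that $|H_0-b_*|\leq\delta/2$ and $|w-b_*|<2\delta$ on the arc, that
$p<p_-$ at $a=0$, and that $p>p_+$ at $a=1$. Then for some $a$ the exact
trajectory through the given point lies in $\mathcal B$ for all
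$T\in[T_0,T(a)]$.}

\textit{Proof.} Pass to a subarc on which $p_-\leq p\leq p_+$ and whose ends
lie on $p=p_-$ and $p=p_+$. Follow its points back in time. By (\ref{e1}),
they cannot reach $|H_0-b_*|=\delta$ while in $\mathcal B$. By (\ref{face}),
they cannot reach $|w-b_*|=2\delta$ either. They can leave $\mathcal B$ only
through $p=p_-$ or $p=p_+$, and they cross these faces transversally.

Suppose that every trajectory reaches one of these faces at a time greater
than $T_0$. Divide the subarc into two sets according to the face reached
first. Both sets are open, by transversality and continuous dependence on the
data, and each contains an endpoint. This contradicts the connectedness of an
interval. $\square$

\medskip
\textit{Proof of (ii).} Fix $y_*\in Y$ and a small $\eta>0$. Consider the arc
\begin{equation}
w=b_*-\eta,\qquad y=y_*,\qquad\bar s=0,\qquad\tfrac12p_-\leq p\leq2p_+ ,
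\label{arc}
\end{equation}
with points labelled by $a$. On it $0<P=O(\eta)$ and $H_0=b_*+O(\eta)$.

First evolve this arc forward with the limiting Hamiltonian. By (\ref{lim}),
$w$ decreases and reaches zero after the time $t(a)=\ln(H_0/P)$, where $H_0$
and $P$ are evaluated on the arc. The solution stays in a compact set during
this time. Indeed, $U$ has a positive minimum for $0\leq w\leq b_*-\eta$, so
$p\geq U/2H_0$ is bounded away from zero. Also $\bar s^2\leq2H_0p$, so
$dp/dT\leq-p+C(1+\sqrt p)$. Thus $p$ and $\bar s$ have upper bounds that do
not depend on $\eta$. We obtain a continuous arc of points on the horizon with
$H_0=b_*+O(\eta)$.

Now use these points as final data for the \textit{exact} equations at a
prescribed time $T_1$, and integrate back to $T(a)=T_1-t(a)$. For fixed $\eta$
the times $t(a)$ are bounded. By (H2), the exact Hamiltonian vector field
tends to the limiting one uniformly on compact sets. So, as
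$T_1\rightarrow\infty$, the arc obtained in this way tends uniformly to
(\ref{arc}). For small $\eta$ and all sufficiently large $T_1$, it satisfies
the conditions of statement 3).

Consequently, some trajectory starts in $\mathcal B$ at $T_0$ and crosses the
horizon exactly at $T_1$. It has bounded $s$ and, by (\ref{Hb}),
$\Gamma\beta=b_*+O(\eta)+o(1)$. Neither $\mathcal B$ nor $T_0$ depends on
$\eta$. Hence $\limsup\Gamma\beta_{\min}\leq b_*$, and (i) completes the proof.
$\square$

\medskip
\textit{Proof of (iii).} Apply statement 3) to the arc (\ref{arc}) with
$\eta=0$, on which $H_0=b_*$, placed at times $T_n\rightarrow\infty$. This
gives trajectories that lie in $\mathcal B$ on $[T_0,T_n]$ and obey
$|H_0(T)-b_*|\leq\varepsilon(T)$. A subsequence of their data at $T_0$
converges. The limit trajectory lies in $\mathcal B$ for all $T\geq T_0$ and
obeys the same inequality. By (\ref{e2}),
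\begin{equation}
\left|\frac{d(w-b_*)}{dT}-(w-b_*)\right|\leq2\varepsilon(T).
\end{equation}
Since $w$ is bounded, integration from $T$ to infinity gives
$|w-b_*|\leq2\varepsilon(T)$. Thus $P\rightarrow0$. By (\ref{U}) and
(\ref{P}), $\bar s\rightarrow0$ and $y$ approaches $Y$. Then $s\rightarrow0$
as well. The quantities $\Gamma x=w/p$ and $\Gamma\beta=(1+s^2)/2p$ lie
between positive constants. If $D$ is constant on $Y$, then
$W\rightarrow\sqrt D$, and (\ref{e2}) gives $p\rightarrow\sqrt D$. This is
(\ref{crit}). $\square$

\subsection{Collisions elsewhere in the collar}

The bound (\ref{law}) concerns collisions on the horizon. Under the
conditions below, the order of growth cannot be improved by moving the
collision outward or by using particles that have turned back. Assumptions
(H1) and (H2) are not needed here. Note that $g^{xx}=2\kappa x+(F+h^2)x^2$.

\medskip
4) \textit{Let $\kappa$, $c$, $\gamma^{AB}$ and $\partial_xc$ be bounded in
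the collar, and let $\partial_xg^{xx}\geq2\kappa$ there. Consider particles of
given masses and charges whose initial values of $k$ lie between two positive
constants, and whose angular momenta $u_A=(u\,\partial_A)$ stay bounded by a
constant. Then $E_{c.m.}^2\leq C\,\Gamma(v)$ for any collision of two such
particles in the collar.}

\textit{Proof.} With $v$ as the time, $k$ is conjugate to $x$, and the
Hamiltonian is
\begin{equation}
\tfrac12g^{xx}k-xh^Au_A+\frac{1+u_\perp^2}{2k}-q\Phi x ,
\end{equation}
where $u_A=p_A-qA_A$ and $u_\perp^2=\gamma^{AB}u_Au_B$. It gives
\begin{equation}
\frac{dk}{dv}=-\frac k2\,\partial_xg^{xx}+O(1)+O(1/k),\qquad
\frac{dx}{dv}=\frac{g^{xx}}{2}-\frac{1+u_\perp^2}{2k^2}.
\end{equation}
For $k\geq1$ we have $dk/dv\leq-\kappa k+C_2$. By (\ref{G}), this means
$d(k-C_2\Gamma)/dv\leq-\kappa(k-C_2\Gamma)$. Since $\kappa$ is bounded,
$\Gamma$ is bounded away from zero. We may thus enlarge $C_2$ so that
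$C_2\Gamma$ exceeds both $1$ and all initial values of $k$. Gronwall's
inequality then gives $k\leq C_2\Gamma$ at all later times.

Choose $k_0$ below all initial values and so small that, for $k\leq k_0$, we
have $dx/dv\leq-1/(4k^2)$ and $|dk/dv|\leq C_3/k$. On any interval where
$k\leq k_0$, the coordinate $x$ is monotonic and $|d\ln k/dx|\leq4C_3$. Hence
$k\geq k_0e^{-4C_3x_0}$ always.

Finally, substituting $s_A=u_A-xkh_A$ in (\ref{u}) and (\ref{en}) gives
\begin{equation}
-(u_1u_2)=\frac{k_1}{2k_2}(1+u_{2\perp}^2)+\frac{k_2}{2k_1}(1+u_{1\perp}^2)
-\gamma^{AB}u_{1A}u_{2B}=O(\Gamma).\qquad\square
\end{equation}

The condition on $g^{xx}$ holds in a thin collar whenever $F+h^2$ has a
positive lower bound on the horizon. If instead $\kappa\geq\kappa_0>0$, then
$\partial_xg^{xx}\geq\kappa_0$ in a thin collar. The same proof, with $\kappa$
replaced by $\kappa_0/2$, then shows that $E_{c.m.}$ is bounded for these
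particles.

\section{Examples}

\subsection{Charged Vaidya black hole}

Take a constant $r_H$ and a smooth nondecreasing charge $Q(v)>0$ that tends to
$r_H$. Let
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\omega^2,\qquad
f=\left(1-\frac{r_H}{r}\right)\left(1-\frac{Q^2(v)}{r_Hr}\right).
\end{equation}
This is the charged Vaidya solution with $2M=r_H+Q^2/r_H$. Its null dust has
$4\pi r^2T_{vv}=QQ'(1/r_H-1/r)$, which is nonnegative outside the event
horizon $r=r_H$. With $x=r-r_H$,
\begin{equation}
\kappa=\frac{r_H^2-Q^2}{2r_H^3},\qquad F=\frac{1-2\kappa(r+r_H)}{r^2},\qquad
\Phi=\frac{Q}{r_Hr}.
\end{equation}
We are in situation (c), with $F_0=r_H^{-2}$ and $\Phi_0=r_H^{-1}$. For $q<1$
we have $b_*=\infty$. For $q>1$ all parts of the theorem apply, and
\begin{equation}
b_*=r_H\left(q-\sqrt{q^2-1}\right),\qquad D=\frac{q^2-1}{r_H^2}.
\end{equation}
The growth of the collision energy follows from (\ref{G}). For a constant
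$\sigma>0$,
\begin{equation}
\Gamma\simeq
\begin{cases}
v, & \int^\infty\kappa\,dv<\infty,\\
v/(1+\sigma), & \kappa=\sigma/v,\\
1/\kappa, & \kappa=\sigma v^{-\nu},\quad0<\nu<1 .
\end{cases}
\end{equation}
In the middle case, neither the extremal estimate $v$ nor the adiabatic
estimate $1/\kappa$ gives the right coefficient. In the last two cases the
black hole is nonextremal at every finite time, and yet a single trajectory
gives unbounded $E_{c.m.}$.

As a check, eliminating $\Gamma$ between (\ref{crit}) and (\ref{law2}) gives
$E_{c.m.}^2\simeq2m_1m_2\beta_2b_*/(r-r_H)$. For $Q\equiv r_H$ this is the
known behaviour in the extremal Reissner-Nordstr\"{o}m metric \cite{jl}.

\subsection{Rotating black holes}

Let $q=0$. On a degenerate Killing horizon, the generator $\partial_v$ has the
squared norm $-Fx^2$. The condition $\min F_0<0$ then says that, at leading
order, the generator becomes spacelike somewhere just outside the horizon.
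Harada and Kimura observed that a timelike generator excludes critical
particles \cite{hk}. Part (iii) supplies the corresponding existence result,
with no need for axial symmetry.

Suppose next that (H1) and (H2) hold and that the limiting metric is Ricci
flat. This metric is a near-horizon geometry, namely (\ref{met}) with
$\kappa=0$ and $c=c_0$. One of its field equations is
$F_0=\frac12\nabla_Ah_0^A-\frac12h_0^2$ (see \cite{kl}, where $F$ has the
opposite sign). Averaging over $\Sigma$ gives
\begin{equation}
-\min F_0\geq\tfrac12\langle h_0^2\rangle .
\end{equation}
So neutral critical particles exist whenever $h_0\not\equiv0$, in any
dimension and for any topology of the horizon.

Finally, let the limit be the throat of the extremal Kerr black hole of mass
$M$ \cite{bh}. With $\zeta=1+\cos^2\vartheta$, it reads
\begin{equation}
ds^2=M^2\zeta\,(-\rho^2dv^2+2\,dv\,d\rho+d\vartheta^2)
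+\frac{4M^2\sin^2\vartheta}{\zeta}(d\phi+\rho\,dv)^2 .
\end{equation}
A constant rescaling of $v$, with the inverse rescaling of $\rho$, leaves this
form unchanged. Putting $x=M^2\zeta\rho$, we find
\begin{equation}
M^2F_0=\frac1\zeta+\frac{4}{\zeta^2}-\frac{8}{\zeta^3},\qquad
F_0+h_0^2\geq\frac{1}{M^2\zeta}.
\end{equation}
The first expression increases on $1\leq\zeta\leq2$. So $Y$ is the equator,
$\min F_0=-3/M^2$, and
\begin{equation}
\beta_{\min}\simeq\frac{M}{\sqrt3\,\Gamma(v)} .
\end{equation}
For the critical particle,
$E_{c.m.}^2\simeq2\sqrt3\,m_1m_2\beta_2\Gamma(v)/M$. These laws hold in every
spacetime that settles down to this throat in the sense of (H1) and (H2),
including those with nonaxisymmetric perturbations.

The constant can be checked on equatorial geodesics of the throat with angular
momentum $L$. There $h_{0\phi}=4$ and $\gamma_{0\phi\phi}=4M^2$, so the
smaller root of $U+\bar s^2=0$ is $w=L-\sqrt{3L^2/4-M^2}$. For the particle of
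\cite{ban}, $L=2M$, this gives the familiar factor $(2-\sqrt2)M$. The minimum
over $L\geq2M/\sqrt3$ is $M/\sqrt3$, reached at $L=4M/\sqrt3$. It agrees with
(\ref{b}).

\section{Conclusions}

The condition $\beta\rightarrow0$, which was a hypothesis in \cite{gen}, has
been derived here from the equations of motion for a wide class of
time-dependent horizons without symmetries. The best possible rate is
$\beta\simeq b_*/\Gamma(v)$. The history of the black hole enters only through
$\Gamma$, and its final geometry only through $b_*$. Particles with smaller
$\beta$ cannot be supplied with bounded initial velocities. For $\kappa\geq0$
we have $\Gamma\leq v+\mathrm{const}$, so in the collisions considered here
$E_{c.m.}$ grows at most as $\sqrt v$.

The result has definite limits. The particles are test bodies, so the
conjecture of \cite{gen} that the effect survives radiation losses is not
settled. Assumptions (H1) and (H2) are imposed on the metric and are not
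derived from the Einstein equations. The analysis is confined to the collar,
and whether the tuned data can be reached from infinity depends on the distant
geometry. For $b_*=\infty$ we have shown that $E_{c.m.}^2=o(\Gamma)$ on the
horizon, which leaves room for slower growth. For charged particles with $D=0$
somewhere on $Y$, only part (i) of the theorem has been proved.

\end{document}
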